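\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of the incompressible Euler limit]{A short proof of the incompressible Euler limit from the Boltzmann equation with Maxwell reflection for shear flows}
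\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Wang, Wu and Zhang justified the Euler--Prandtl--Knudsen expansion of the Boltzmann equation near a shear flow, with Maxwell reflection at a flat wall. We give a short proof of their theorem for all cutoff potentials. The remainder is estimated around the global Maxwellian. A single modified energy gives a closed linear $L^2$ estimate that loses one tangential derivative, and the $L^\infty$ estimate reduces to an average in the normal velocity. A contraction argument then yields the solution together with its uniform bounds. The radius of analyticity is lowered by $\eps^{1/3}$, which repairs a product estimate in the original argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boltzmann equation with Maxwell boundary condition}
Let $\Omega=D\times(0,\infty)$ with $D=\R^2$ or $D=\T^2$, and write $x=(\bar x,x_3)$, $v=(\bar v,v_3)$. For Mach and Strouhal numbers $\eps$ and Knudsen number $\eps^2$, the Boltzmann equation reads
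\begin{equation}\label{BE}
\eps\p_tF+v\cdot\nabla_xF=\eps^{-2}B(F,F),\qquad F|_{t=0}=F^{in}\ge0 .
\end{equation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $0<\alpha\le1$. At $x_3=0$ and for $v_3>0$ we impose
\begin{equation}\label{MBC}
F(v)=(1-\alpha)F(\bar v,-v_3)+\alpha\sqrt{2\pi}\,\mu(v)\int_{\xi_3<0}F(\xi)|\xi_3|\dd\xi .
\end{equation}
The collision operator is
\[
B(F_1,F_2)=\int\big[F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\big]\dd\pi,\qquad
\mathrm d\pi=|v-v_*|^\gamma\,\mathsf b(\vartheta)\dd\omega\dd v_* .
\]
Here $\omega\in\mathbb S^2$, $v'=v+((v_*-v)\cdot\omega)\omega$, $v_*'=v+v_*-v'$ and $\cos\vartheta=|(v-v_*)\cdot\omega|/|v-v_*|$. We assume $-3<\gamma\le1$ and $0<\mathsf b\le C\cos\vartheta$.

\subsection{Historical remarks}
Without boundaries, the incompressible Euler limit was obtained by De Masi, Esposito and Lebowitz \cite{DEL}, using a truncated expansion in the spirit of Caflisch \cite{Caf}, and by Saint-Raymond \cite{SR}, using relative entropy. Specular walls are treated in \cite{HWWX}. For diffuse walls, Jang and Kim \cite{JK} pass through the Navier--Stokes equations.

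Kim and Nguyen \cite{KN} derived the Prandtl layer of a shear flow directly. They control its large normal derivative by mass conservation and Hardy's inequality, and require analyticity in $(t,\bar x)$. Jiang, Wang, Wu and Zhang \cite{JWWZ} include the Knudsen layer, the temperature and Maxwell reflection. They avoid analyticity in time through an integration by parts in $t$, a device that also appears for the compressible Navier--Stokes equations in \cite{WWZ}. Both \cite{KN} and \cite{JWWZ} linearize at a local Maxwellian and use the coupled $L^2$--$L^\infty$ method of \cite{Guo10,GJJ}. Our purpose is to simplify the proof of \cite[Theorem 1.1]{JWWZ}.

\subsection{Notations}
Set
\[
\Gamma(f,g)=\tfrac1{2\sm}\big[B(\sm f,\sm g)+B(\sm g,\sm f)\big],\qquad
\cL=-2\Gamma(\sm,\cdot)=\nu-K ,
\]
where $\nu=\int\mu(v_*)\dd\pi\simeq\jv^\gamma$. We write $\|\cdot\|_2$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\infty$ for the norms and inner product on $\Omega\times\R^3$. We put $\|g\|_\nu=\|\nu^{1/2}g\|_2$ and $\|g\|_{1/\nu}=\|\nu^{-1/2}g\|_2$. Single bars denote the same norms in $v$ alone. Suprema are essential suprema.

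Let $\cP$ be the orthogonal projection onto $\cN=\operatorname{span}\{\sm,v_i\sm,|v|^2\sm\}$, and let $\cP^\perp=I-\cP$. We use the classical facts (see \cite{Guo03,GJJ}) that $\cP\Gamma=0$, that $\cL$ is symmetric with null space $\cN$, and that
\begin{equation}\label{coer}
\langle\cL g,g\rangle\ge c_0\|\cP^\perp g\|_\nu^2\quad\text{for some }c_0>0 .
\end{equation}

For $m\in\mathbb N_0^2$ let $\p^m=\p_1^{m_1}\p_2^{m_2}$. The analytic norms of \cite{JWWZ} are
\[
\|g\|_{X_\sigma}^2=\sum_m\frac{\sigma^{2|m|}}{(m!)^2}\|\p^mg\|_2^2,\qquad
\|g\|_{Y_\sigma}^2=\sum_m\frac{\sigma^{2|m|}}{(m!)^2}\|\p^mg\|_\infty^2 .
\]
Fix $\beta\ge0$ and $\theta_M\in(\frac12,1)$. Let $\mu_M$ be the centered Maxwellian with unit mass and temperature $\theta_M$, and set
\begin{equation}\label{w}
w=(1+|v|^2)^\beta e^{q|v|^2/4},\qquad q=\theta_M^{-1}-1\in(0,1).
\end{equation}
Thus $w$ is a constant multiple of $(1+|v|^2)^\beta\sqrt{\mu/\mu_M}$.

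\subsection{Main result}
The theorem of \cite{JWWZ} starts from a given expansion
\[
F^a=\mu+\eps\sm\sum_{k=0}^{13}\eps^{k/2}\big(g_k+g_k^b+g_k^{bb}\big)
\]
with interior, Prandtl and Knudsen profiles, whose leading term is a shear flow. At leading order there is no Knudsen layer, the normal velocity vanishes, and the density fluctuation is minus the temperature fluctuation. Hence
\[
F^a=\mu+\eps\mu\phi+\eps^{3/2}\sm\,G,\qquad
\phi=V_1v_1+V_2v_2+V_3\tfrac{|v|^2-5}2 .
\]
Here $V=V^e(t,x_3)+V^b(t,\zeta)$, with $\zeta=x_3/\sqrt\eps$, collects the tangential velocity and temperature of the Euler flow and of the Prandtl layer. We use only the following properties of the expansion. They hold on an interval $[0,T_0]$, with $C_0$ and $\sigma_1>0$ independent of $\eps$.
\begin{itemize}
\item[(H1)] $V=0$ at $x_3=0$. The functions $V^e$, $\p_tV^e$, $\p_3V^e$, $V^b$, $\p_tV^b$, $(1+\zeta)\p_\zeta V^b$, $\zeta\p_\zeta^2V^b$ and $\zeta\p_t\p_\zeta V^b$ are bounded by $C_0$.
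\item[(H2)] $F^a$ satisfies \eqref{MBC}, and $\p_tF^a+\eps^{-1}v\cdot\nabla_xF^a-\eps^{-3}B(F^a,F^a)=-\eps^5\sm R$.
\item[(H3)] $\|wG\|_{Y_{\sigma_1}}+\|R\|_{X_{\sigma_1}}+\|\nu^{-1}wR\|_{Y_{\sigma_1}}\le C_0$.
\item[(H4)] $\|V\|_{L^2(\Omega)}\le C_0$.
\end{itemize}
Let $\mu_\eps$ be the Maxwellian with density $1-\eps V_3$, velocity $\eps(V_1,V_2,0)$ and temperature $1+\eps V_3$. For $\kappa\in\{4,5\}$ define $g_R$ and $h_R$ by
\begin{equation}\label{ansatz}
F=F^a+\eps^\kappa\sqrt{\mu_\eps}\,g_R,\qquad h_R=(1+|v|^2)^\beta\sqrt{\mu_\eps/\mu_M}\,g_R .
\end{equation}

\begin{theorem}\label{main}
Let $-3<\gamma\le1$, $0<\alpha\le1$, $\kappa\in\{4,5\}$ and $0<\sigma_0<\sigma_1$, and assume {\rm(H1)--(H4)}. There are $\lambda,T,C>0$, and for each $M>0$ there is $\eps_0>0$, with the following property. If $0<\eps<\eps_0$ and $F^{in}\ge0$ satisfies
\[
\|g_R(0)\|_{X_{\sigma_0}}+\eps^3\|h_R(0)\|_{Y_{\sigma_0}}\le M ,
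\]
then \eqref{BE}--\eqref{MBC} has a unique solution $F\ge0$ on $[0,T]$ such that
\[
\|g_R(t)\|_{X_{\sigma(t)}}+\eps^3\|h_R(t)\|_{Y_{\sigma(t)}}\le C(1+M),\qquad
\sigma(t)=\sigma_0-\eps^{1/3}-\lambda t\ge\tfrac12\sigma_0 .
\]
If $\mu_\eps$ is replaced by $\mu$ in \eqref{ansatz}, the same holds without {\rm(H4)}.
\end{theorem}

Solutions are mild, that is, the equation holds along almost every characteristic. Uniqueness holds among all solutions with $\|w(F-\mu)/\sm\|_\infty\le c_*$, for a constant $c_*>0$ independent of $\eps$. When $G$ is bounded in $L^2$, the theorem gives the Euler--Prandtl limit $\|(F-\mu-\eps\mu\phi)/\sm\|_2=O(\eps^{3/2})$.

\begin{remark}[The profiles]
The profiles are a hypothesis of the theorem, here as in \cite{JWWZ}, and we do not repeat their construction. No estimate of the remainder is taken from that paper.

Properties (H2)--(H4) are those of Section 2.4 and Proposition 3.1 there, with the weight used in its Corollary 4.1. The bounds in (H1) are the ones used in its Lemma 4.2. For a shear flow, $V^e$ is stationary and $V^b$ solves heat equations. We need the profiles at some radius $\sigma_1>\sigma_0$. Their data in \cite{JWWZ} have radius $2\sigma(0)$. If one keeps only the radius $\sigma(0)$ recorded there for $t>0$, our theorem applies with every $\sigma_0<\sigma(0)$.

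For $D=\R^2$, the $L^2$ bounds on $g_2$ and $g_2^b$ in that proposition force $V=0$, because $\cP^\perp g_2$ and $\cP^\perp g_2^b$ are quadratic in the shear flow and independent of $\bar x$. For this reason we also treat $D=\T^2$, and we include the last sentence of the theorem and Remark \ref{plane}.
\end{remark}

\begin{remark}[The exponents]
The statement in \cite{JWWZ} displays $\kappa=4$, whereas the remainder equation estimated there corresponds to $\kappa=5$. We prove both. The restriction $\beta\ge(9-2\gamma)/2$ is not needed.
\end{remark}

\begin{remark}[The radius]
The statement in \cite{JWWZ} does not specify $\sigma(t)$, and its proof takes $\sigma(t)=2-\lambda t$. Theorem \ref{main} gives a radius of this form for all $t$ if the data have any radius larger than $2$, for instance if $g_R(0)=0$. For data of radius exactly $2$ it gives this form for $t\ge\eps^{1/3}$. We do not claim it for smaller $t$, where our radius is lower by $\eps^{1/3}$.

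The argument of \cite{JWWZ} does not establish it either, since it treats $Y_\sigma$ as an algebra. This fails for $f=(\sigma+ix_1)^{-2/5}$. The numbers $\sigma^n\|\p_1^nf\|_\infty/n!$ behave like $n^{-3/5}$ and are square summable, while those of $f^2$ behave like $n^{-1/5}$ and are not.
\end{remark}

\subsection{Sketch of ideas and novelties}
We work with $g=(F-F^a)/(\eps^\kappa\sm)$ and make three simplifications.

First, we replace the local Maxwellian by the bounded multiplier
\[
A=1-\eps(\phi-V_3)\mathbf 1_{|v|\le\eps^{-1/4}} .
\]
This is the truncated first-order expansion of $(1+\eps V_3)\mu/\mu_\eps$. Only the operators at $\mu$ occur, and the conservation laws have constant coefficients. Because of the truncation, large velocities need no help from $L^\infty$, so the linear $L^2$ estimate closes by itself.

Second, the factor $1+\eps V_3$ in $A$ is the temperature weight familiar from the relative energy of heat-conducting fluids \cite{FN}. It merges all the singular terms into one product, namely the normal momentum times a moment whose normal flux is microscopic. One cross term in the energy cancels this product. The idea of such a cross term is due to \cite{JWWZ}, where it is worked out for one of four singular integrals. Here a single identity covers everything.

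Third, tangential derivatives are available, so we take the supremum in $\bar x$ before averaging along characteristics. The change of variables in Guo's method \cite{Guo10} becomes one-dimensional and its singularity becomes integrable. The case analysis of the double Duhamel expansion then disappears. Treating the tangential variables through regularity is in the spirit of \cite{DLSS,CCD}.

Both estimates are linear, so a contraction gives existence and the bounds at once.

\subsection{Organization of this paper}
Section \ref{sec2} contains the remainder equation and the collision estimates. Section \ref{sec3} solves the linear problem for fixed $\eps$. Section \ref{sec4} proves the uniform estimates and Theorem \ref{main}. Throughout, $\eps$ is small and $C$ is independent of $\eps$, $M$ and $m$.

\section{Remainder of the Hilbert expansion}\label{sec2}

Put $F=F^a+\eps^\kappa\sm g$. By (H2), the problem becomes
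\begin{equation}\label{lin}
\p_tg+\eps^{-1}v\cdot\nabla_xg+\eps^{-3}\cL_\phi g=S+Q,\qquad g(0)=g^{in},
\end{equation}
where $\cL_\phi g=\cL g-2\eps\Gamma(\phi\sm,g)$, $Q=\eps^{5-\kappa}R$, and $S$ equals
\begin{equation}\label{S}
S[g]=2\eps^{-3/2}\Gamma(G,g)+\eps^{\kappa-3}\Gamma(g,g).
\end{equation}
The boundary condition is that $\sm g$ satisfies \eqref{MBC}. It is understood in all the problems below.

This condition expresses the incoming trace of $g$ as a convex combination of an isometry and an orthogonal projection of the outgoing trace in $L^2(|v_3|\dd v)$, up to reflection. It also conserves mass. Therefore
\begin{equation}\label{wall}
\int v_3g^2\dd v\le0,\qquad\int v_3\sm g\dd v=0\qquad\text{at }x_3=0 .
\end{equation}

Let $\phi_1,\phi_2$ be collision invariants. Differentiating $B(\mathcal M,\mathcal M)=0$ for $\mathcal M=\mu e^{s_1\phi_1+s_2\phi_2}$ in $s_1$ and $s_2$ at zero gives the identity of \cite{BGL},
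\begin{equation}\label{BGL}
\cL(\phi_1\phi_2\sm)=2\Gamma(\phi_1\sm,\phi_2\sm).
\end{equation}

With the usual notation $g_*,g',g_*'$, write $\Gamma=\Gamma^+-\Gamma^-$, where
\[
\Gamma^+(f,g)=\tfrac12\int\sqrt{\mu_*}\,(f'g_*'+f_*'g')\dd\pi,\qquad
\Gamma^-(f,g)=\tfrac12\int\sqrt{\mu_*}\,(fg_*+f_*g)\dd\pi .
\]
Then $|Kg|\le K_+|g|$, where $K_+g=2\Gamma^+(\sm,g)+\sm\int\sqrt{\mu_*}\,g_*\dd\pi$. The following estimates are standard in substance (compare \cite{Guo10,GJJ}), and we include their proof.

\begin{lemma}\label{coll}
For any weight $w$ of the form \eqref{w} and any $r>0$,
\begin{align}
|\Gamma(f,g)|_{1/\nu}&\le C|wf|_\infty|g|_\nu,\label{G2}\\
w|\Gamma^\pm(f,g)|&\le C\nu|wf|_\infty|wg|_\infty,\label{Ginf}\\
wK_+|g|&\le C\nu\jv^{-1}|wg|_\infty,\label{K1}\\
wK_+|g|&\le\nu\Big(r|wg|_\infty+C_r\int\sm|g|\dd v\Big).\label{K2}
\end{align}
In particular $|\cL g|_{1/\nu}\le C|g|_\nu$, and $K$ is bounded for the norms $|w\,\cdot|_\infty$ and $|\cdot|_2$.
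\end{lemma}

\begin{proof}
We use that $\int e^{-c|v_*|^2}\dd\pi\le C_c\nu$ for every $c>0$. The Cauchy--Schwarz inequality and the collisional symmetries of $\mathrm d\pi\dd v$ give
\[
\Big|\int\Gamma^\pm(f,g)h\dd v\Big|\le C|h|_\nu\Big(\iint f_*^2g^2\dd\pi\dd v\Big)^{1/2}\le C|h|_\nu|wf|_\infty|g|_\nu ,
\]
which is \eqref{G2}. Conservation of energy gives $w\le w'w_*'$, and \eqref{Ginf} follows.

For \eqref{K1}, use the same inequality together with $w\sm\le Ce^{-c|v|^2}$. Since $|v_*'|\ge|v\cdot\omega|$ and $|v'|\ge|v\times\omega|$,
\[
\int_{\mathbb S^2}\big(e^{-c|v'|^2}+e^{-c|v_*'|^2}\big)\dd\omega\le C\jv^{-1}.
\]
This bounds the gain part of $K_+$. The other part carries the factor $w\sm$.

By \eqref{K1}, it suffices to prove \eqref{K2} for $v$ in a fixed ball. In the Carleman variables $y=v'-v$ and $z=v_*'-v$ we have $\mathrm d\omega\dd v_*=2|y|^{-1}\delta_0(y\cdot z)\dd y\dd z$. On the set $\{1/n\le|y|,|z|\le n\}$, the images of $\mathrm d\pi$ under $v'$, $v_*'$ and $v_*$ thus have bounded densities and bounded supports. This set contributes at most $C_n\int\sm|g|\dd v$. The $\sqrt{\mu_*}\dd\pi$-measure of its complement tends to zero as $n\to\infty$, uniformly for $v$ in the ball. This proves \eqref{K2}.

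Finally, $\gamma\le1$ and \eqref{K1} give $K_+w^{-1}\le Cw^{-1}$. As $K_+$ is symmetric and preserves positivity, Schur's test shows that it is bounded on $L^2$.
\end{proof}

\section{Solutions to the linear problem}\label{sec3}

We begin with damped transport,
\begin{equation}\label{tr}
\p_tg+\eps^{-1}v\cdot\nabla_xg+\eps^{-3}\nu g=\eps^{-3}\nu z,\qquad g(0)=g^{in}.
\end{equation}

\begin{lemma}\label{transport}
The solution of \eqref{tr} depends linearly and monotonically on $(g^{in},z)$. With suprema over $[0,t]$,
\begin{equation}\label{tr1}
\sup\|wg\|_\infty\le C\|wg^{in}\|_\infty+C\min\big\{\sup\|wz\|_\infty,\ \eps^{-3}t\sup\|\nu wz\|_\infty\big\}.
\end{equation}
If $g^{in}=0$ and $|wz|\le\varrho(t,x_3)$, then
\begin{equation}\label{tr2}
\int\sm|g|\dd v\le C\eps^{-1}\sup\|\varrho\|_{L^2(0,\infty)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_b=x_3/(\eps^2v_3)$ if $v_3>0$, and $s_b=\infty$ otherwise. Take first $g^{in}=0$, and extend $g$ and $z$ by zero to $t<0$. Then
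\[
g(t,x,v)=\int_0^{s_b}\nu e^{-\nu s}z(t-\eps^3s,x-\eps^2sv,v)\dd s+e^{-\nu s_b}g(t-\eps^3s_b,x-\eps^2s_bv,v).
\]
The last term is absent when $v_3<0$. When $v_3>0$, the boundary condition expresses it through velocities with negative third component. The formula is therefore explicit after one reflection. The initial datum is carried along the same paths with a factor at most one. Since $w\sm$ is bounded, so is the reflection operator for the norm $|w\,\cdot|_\infty$. This gives the first assertion and \eqref{tr1}.

For \eqref{tr2}, extend $\varrho$ evenly in $x_3$ and by zero to $t<0$, and put
\[
I(t,x_3,v)=\int_0^\infty\nu e^{-\nu s}\varrho(t-\eps^3s,x_3-\eps^2sv_3)\dd s .
\]
As $\nu$ and $w$ are radial, the direct path and its specular continuation together contribute at most $I$ to $|g|$. The diffuse part contributes at most $C\sm\sup_t\int|v_3|\sm\,I(t,0,v)\dd v$. It thus suffices to bound $\int\jv\sm\,I\dd v$. Since $\nu e^{-\nu s}\le C\jv^3(1+s)^{-2}$, the Cauchy--Schwarz inequality in $v_3$ gives
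\[
\int\jv\sm\,I\dd v\le C\int_0^\infty\frac{\mathrm ds}{(1+s)^2(\eps^2s)^{1/2}}\,\sup\|\varrho\|_{L^2}\le C\eps^{-1}\sup\|\varrho\|_{L^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{exist}
Let $g^{in}\in L^2$, $S\in L^2_tL^2_{1/\nu}$ and $Q\in L^2_tL^2$, and suppose that $wg^{in}$ and $\nu^{-1}w(S+Q)$ are bounded. Then \eqref{lin} has a unique solution with $g\in C_tL^2\cap L^2_tL^2_\nu$ and $wg$ bounded. Its traces lie in $L^2(|v_3|\dd v\dd\bar x\dd t)$. The solution operator commutes with tangential derivatives and tangential convolutions.
\end{lemma}

\begin{proof}
Consider \eqref{tr} with right side $f_1+f_2$, where $f_1\in L^1_tL^2$ and $f_2\in L^2_tL^2_{1/\nu}$. Integration along characteristics shows that the outgoing trace is square integrable, and then so is the incoming one. Green's formula and \eqref{wall} give
\[
\sup\|g\|_2+\eps^{-3/2}\|g\|_{L^2_tL^2_\nu}\le C\big(\|g^{in}\|_2+\|f_1\|_{L^1_tL^2}+\eps^{3/2}\|f_2\|_{L^2_tL^2_{1/\nu}}\big).
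\]
Equation \eqref{lin} is of this form with $f_1=\eps^{-3}Kg+Q$ and $f_2=2\eps^{-2}\Gamma(\phi\sm,g)+S$. By Lemma \ref{coll}, the terms containing $g$ define an operator of norm at most $C(\eps^{-3}t+\eps)$ on $[0,t]$. This holds both for the norm just displayed and, by \eqref{tr1}, for $\sup\|wg\|_\infty$. Picard iteration on successive intervals of length $c\eps^3$ gives the solution. The last assertion holds because $\phi$ is independent of $\bar x$.
\end{proof}

\section{Uniform estimates for the remainder equation}\label{sec4}

Let $\delta=\eps^{1/3}$ and $\sigma(t)=\sigma_0-\delta-\lambda t$. We always take $T\le\min\{1,T_0,\sigma_0/(4\lambda)\}$, so that $\sigma_0/2\le\sigma\le\sigma_0$ on $[0,T]$. Put
\[
\ell_m(t)=\frac{\sigma(t)^{|m|}}{m!},\qquad p_m=1+\delta|m| .
\]
Since $(1+\delta|m|)^4e^{-\delta|m|/\sigma_0}\le C$, these weights satisfy
\begin{equation}\label{wts}
p_m^4\ell_m\le C\frac{\sigma_0^{|m|}}{m!},\qquad
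\ell_m\le C(1+|m|)^{|n|}\ell_{m+n}\ \ (|n|\le2),\qquad
\sum_mp_m^{-4}\le C\delta^{-2}.
\end{equation}
To record the decay of the initial layer, which matters for $\kappa=4$, let
\[
\psi(t)=\min\{1+\eps^{-3}t,\eps^{-1}\},\qquad w_0=e^{q|v|^2/8},\qquad
\|g\|_*=\|wg\|_\infty+\psi\|w_0g\|_\infty .
\]
Taking the supremum in time inside the sum, as in \cite{CL}, we define
\begin{align*}
[g]_2^2&=\sum_mp_m^8\Big(\sup_{[0,T]}\ell_m^2\|\p^mg\|_2^2+\eps^{-2}\int_0^T\ell_m^2\|\cP^\perp\p^mg\|_\nu^2\dd t\Big),\\
[g]_\infty^2&=\sum_mp_m^4\sup_{[0,T]}\ell_m^2\|\p^mg\|_*^2,\qquad
[S]_{\rm s}^2=\eps^3\sum_mp_m^8\int_0^T\ell_m^2\|\p^mS\|_{1/\nu}^2\dd t .
\end{align*}
In the next two subsections, $g$ is the solution of the linear problem \eqref{lin} with given $S$ and $Q$, and $\cP S=0$.

\subsection{$L^2$ estimates in analytic spaces}
Write $\cP g=(a+b\cdot v+c\frac{|v|^2-3}2)\sm$, and set
\[
\mathsf z=\big(v_1,v_2,\tfrac{|v|^2-5}2\big)\sm,\qquad
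Z=\int\mathsf z\,g\dd v=\big(b_1,b_2,\tfrac32c-a\big),\qquad
\eta=\int_0^{x_3}a\dd x_3' .
\]
Let $\Psi=\p_3[V^b(t,x_3/\sqrt\eps)]$. By (H1),
\begin{equation}\label{Psi}
|x_3\Psi|+|x_3\p_t\Psi|+\sqrt\eps\,\big(|\Psi|+|x_3\p_3\Psi|\big)\le C .
\end{equation}
With $\varphi=\phi-V_3$, $\chi=\mathbf 1_{|v|\le\eps^{-1/4}}$ and $A=1-\eps\chi\varphi$, our energy is
\[
E=\tfrac12\langle Ag,g\rangle-\eps\int_\Omega\eta\,\Psi\cdot Z\dd x .
\]
We have $|\chi\varphi|\le C\eps^{-1/2}$, and Hardy's inequality gives $\|\eta/x_3\|_{L^2}\le2\|a\|_{L^2}$. Hence
\[
\tfrac14\|g\|_2^2\le E\le\|g\|_2^2 .
\]

\begin{lemma}\label{energy}
If $\nabla_{\bar x}g\in L^2_tL^2$, then
\[
\ddt E+\eps^{-2}\|\cP^\perp g\|_\nu^2\le C\|g\|_2\big(\|g\|_2+\|\nabla_{\bar x}g\|_2\big)+C\|Q\|_2^2+C\eps^3\|S\|_{1/\nu}^2 .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{lin} by $Ag$. Since $A=1$ on the wall, \eqref{wall} gives
\begin{equation}\label{green}
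\ddt\tfrac12\langle Ag,g\rangle+\eps^{-3}\langle\cL_\phi g,Ag\rangle\le\mathcal I+\langle S+Q,Ag\rangle,\qquad
\mathcal I=-\tfrac12\big\langle\chi(\eps\p_t\varphi+v_3\p_3\varphi)g,g\big\rangle .
\end{equation}

\emph{Step 1: the collision term.} Let $\Lambda=\|\cP^\perp(Ag)\|_\nu$. From $g=Ag+\eps\chi\varphi g$ we get
\[
\|\cP^\perp g\|_\nu\le\Lambda+C\eps\|g\|_2+C\sqrt\eps\,\|\cP^\perp g\|_\nu,
\]
and hence
\begin{equation}\label{micro}
\|\cP^\perp g\|_\nu\le C(\Lambda+\eps\|g\|_2).
\end{equation}
By \eqref{BGL}, $\cL(\varphi\cP g)=\cL(\phi\cP g)=2\Gamma(\phi\sm,\cP g)$. Therefore
\[
\cL_\phi g=\cL(Ag)+\eps\Big[\cL(\chi\varphi\cP^\perp g)-2\Gamma(\phi\sm,\cP^\perp g)-\cL\big((1-\chi)\varphi\cP g\big)\Big].
\]
The bracket is orthogonal to $\cN$. By \eqref{G2} and the Gaussian decay of $\cP g$, its $\|\cdot\|_{1/\nu}$ norm is at most
\[
C\eps^{-1/2}\|\cP^\perp g\|_\nu+C\eps\|g\|_2\le C\eps^{-1/2}\Lambda+C\eps^{1/2}\|g\|_2 .
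\]
With \eqref{coer} we obtain
\begin{equation}\label{step1}
\langle\cL_\phi g,Ag\rangle\ge(c_0-C\sqrt\eps)\Lambda^2-C\eps^{3/2}\Lambda\|g\|_2\ge\tfrac{c_0}2\Lambda^2-C\eps^3\|g\|_2^2 .
\end{equation}

\emph{Step 2: the singular term.} The multiplier in $\mathcal I$ is bounded by $C\eps^{-1/2}\chi\jv^3$, and $\chi\jv^3\le C\eps^{-3/2}\nu$ because $\gamma>-3$. The terms of $\mathcal I$ that contain $\cP^\perp g$ are thus bounded by
\[
C\eps^{-1/2}\|g\|_2\|\cP^\perp g\|_\nu+C\eps^{-2}\|\cP^\perp g\|_\nu^2 .
\]
In the term quadratic in $\cP g$ we may remove $\chi$, and discard $\eps\p_t\varphi$ and $\p_3V^e$, at a cost $C\|g\|_2^2$. What remains of $\p_3\varphi$ is $\Psi_1v_1+\Psi_2v_2+\Psi_3(\frac{|v|^2-5}2-1)$. For $i=1,2$, Gaussian integration gives
\[
\tfrac12\int v_3\Big(v_i,\ \tfrac{|v|^2-5}2,\ 1\Big)(\cP g)^2\dd v=b_3\big(b_i,\ \tfrac52c,\ a+c\big).
\]
Since $\frac52c-(a+c)=Z_3$, we conclude that
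\begin{equation}\label{step2}
\mathcal I\le-\int_\Omega b_3\,\Psi\cdot Z\dd x+C\|g\|_2^2+C\eps^{-2}\|\cP^\perp g\|_\nu^2 .
\end{equation}

\emph{Step 3: the cross term.} Take the moments of \eqref{lin} against $\sm$ and $\mathsf z$. As $b_3=0$ on the wall by \eqref{wall},
\[
\eps\p_t\eta=-b_3+\int_0^{x_3}r_1\dd x_3',\qquad\eps\p_tZ=-\p_3J+r_2 ,
\]
where $J=\int v_3\mathsf z\,g\dd v$ and $(r_1,r_2)=\int(\sm,\mathsf z)(\eps Q-\bar v\cdot\nabla_{\bar x}g)\dd v$. The components of $v_3\mathsf z$ are orthogonal to $\cN$, so $\|J\|_{L^2}\le C\|\cP^\perp g\|_\nu$.

By \eqref{Psi} and Hardy's inequality, $\eta\Psi$ is $H^1$ in $(t,x_3)$ with values in $L^2(D)$. It vanishes on the wall. We may therefore test the equation for $Z$ with it, and we find
\begin{align*}
\ddt\,\eps\int_\Omega\eta\,\Psi\cdot Z\dd x={}&-\int_\Omega b_3\,\Psi\cdot Z\dd x+\int_\Omega\Big(\int_0^{x_3}r_1\dd x_3'\Big)\Psi\cdot Z\dd x\\
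&+\int_\Omega\eta\,(\Psi\cdot r_2+\eps\p_t\Psi\cdot Z)\dd x+\int_\Omega(a\Psi+\eta\,\p_3\Psi)\cdot J\dd x .
\end{align*}
Again by \eqref{Psi} and Hardy's inequality, the last three integrals are bounded in absolute value by
\[
C\|g\|_2\big(\|g\|_2+\|\nabla_{\bar x}g\|_2+\|Q\|_2+\eps^{-1/2}\|\cP^\perp g\|_\nu\big).
\]

Subtract this identity from \eqref{green}, and use \eqref{step1} and \eqref{step2}. The two integrals of $b_3\Psi\cdot Z$ cancel. Since $\cP S=0$, we have $\langle S,Ag\rangle\le\Lambda\|S\|_{1/\nu}$, and so
\[
\ddt E+\tfrac{c_0}4\eps^{-3}\Lambda^2\le C\|g\|_2\big(\|g\|_2+\|\nabla_{\bar x}g\|_2\big)+C\|Q\|_2^2+C\eps^3\|S\|_{1/\nu}^2+C\eps^{-2}\|\cP^\perp g\|_\nu^2 .
\]
By \eqref{micro}, $\eps^{-2}\|\cP^\perp g\|_\nu^2\le C\eps^{-2}\Lambda^2+C\|g\|_2^2$. The lemma follows for small $\eps$.
\end{proof}

\begin{corollary}\label{cor2}
There are $\lambda,T_1>0$ such that, for $T\le T_1$,
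\[
[g]_2\le C\big(\|g^{in}\|_{X_{\sigma_0}}+[S]_{\rm s}+\sup\|Q\|_{X_{\sigma_0}}\big).
\]
\end{corollary}

\begin{proof}
Convolve the data in $\bar x$ with an approximate identity whose Fourier transform has compact support. This increases their norms by at most a fixed factor and makes all the sums below finite. The convolution is removed at the end by Fatou's lemma.

Let $y_m=p_m^4\ell_m\|\p^mg\|_2$. For $|n|=1$, \eqref{wts} gives
\[
p_m^8\ell_m^2\|\p^mg\|_2\|\p^{m+n}g\|_2\le C(1+|m|)(y_m^2+y_{m+n}^2).
\]
Apply Lemma \ref{energy} to $\p^mg$ and multiply by $p_m^8\ell_m^2$, noting that $(\ell_m^2)'=-2\lambda|m|\sigma^{-1}\ell_m^2$. Integrate in time, take the supremum, and sum over $m$. With $N$ denoting the sum of the three norms on the right of the claim, we get
\[
[g]_2^2+\lambda\sum_m|m|\int_0^Ty_m^2\dd t\le CN^2+C\sum_m|m|\int_0^Ty_m^2\dd t+CT[g]_2^2 ,
\]
where $C$ is independent of $\lambda$. Choose $\lambda$ large and then $T_1$ small.
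\end{proof}

\subsection{$L^\infty$ estimates in analytic spaces}

\begin{lemma}\label{sup}
For any weight $w$ of the form \eqref{w}, and with suprema over any interval $[0,t]$,
\[
\sup\|wg\|_\infty\le C\Big(\|wg^{in}\|_\infty+\eps^3\sup\|\nu^{-1}w(S+Q)\|_\infty+\eps^{-1}\sup\sum_{|n|\le2}\|\p^ng\|_2\Big).
\]
\end{lemma}

\begin{proof}
Let $H$ be the left side, let $N$ be the sum of the first two terms in parentheses, and put $\varrho(t,x_3)=\sup_{\bar x}\int\sm|g|\dd v$. By \eqref{Ginf} and \eqref{K2}, $g$ solves \eqref{tr} with a source satisfying
\[
|wz|\le N+(r+C\eps)H+C_r\varrho\qquad\text{for every }r>0 .
\]
For one small value of $r$, \eqref{tr1} gives $H\le C(N+\sup\varrho)$. For arbitrary $r$, apply \eqref{tr2} to the part $C_r\varrho$ of the source, and \eqref{tr1} to the rest and to the datum. This gives
\[
\sup\varrho\le CN+C(r+\eps)H+CC_r\eps^{-1}\sup\|\varrho\|_{L^2(0,\infty)} .
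\]
Insert this in the bound for $H$, and take $r$ and $\eps$ small. Finally, the embedding $H^2(D)\subset L^\infty(D)$ yields $\|\varrho\|_{L^2(0,\infty)}\le C\sum_{|n|\le2}\|\p^ng\|_2$.
\end{proof}

\begin{corollary}\label{corinf}
We have $[g]_\infty\le C\big(\|wg^{in}\|_{Y_{\sigma_0}}+\eps^3[\nu^{-1}(S+Q)]_\infty+\eps^{-3}[g]_2\big)$.
\end{corollary}

\begin{proof}
The function $\psi g$ solves \eqref{lin} with source $\psi(S+Q)+\psi'g$, and $\eps^3\nu^{-1}w_0\psi'|g|\le Cw|g|$. Apply Lemma \ref{sup} to $g$ with the weight $w$, and then to $\psi g$ with the weight $w_0$. As $\psi\le\eps^{-1}$,
\[
\|g(t)\|_*\le C\Big(\|wg^{in}\|_\infty+\eps^3\sup_{[0,t]}\|\nu^{-1}(S+Q)\|_*+\eps^{-2}\sup_{[0,t]}\sum_{|n|\le2}\|\p^ng\|_2\Big).
\]
Use this for $\p^mg$ and multiply by $p_m^2\ell_m(t)$. Since $\ell_m$ is nonincreasing, it can be moved inside the suprema. By \eqref{wts}, $p_m^2\ell_m\le C\delta^{-2}p_{m+n}^4\ell_{m+n}$ for $|n|\le2$. Take the $\ell^2$ norm in $m$ and note that $\eps^{-2}\delta^{-2}\le\eps^{-3}$.
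\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume (H1)--(H3), and suppose first that
\[
\|g^{in}\|_{X_{\sigma_0}}+\eps^3\|wg^{in}\|_{Y_{\sigma_0}}\le M .
\]
Set $\tn g=[g]_2+\eps^3[g]_\infty$ and $\mathcal S(S)=[S]_{\rm s}+\eps^6[\nu^{-1}S]_\infty$. Since $\sigma_0<\sigma_1$, (H3) gives
\begin{equation}\label{GR}
\sum_np_n^4\sup\ell_n\|w\p^nG\|_\infty\le C,\qquad[\nu^{-1}R]_\infty\le C\eps^{-1}.
\end{equation}
By Corollaries \ref{cor2} and \ref{corinf}, the solution of \eqref{lin} with $Q=\eps^{5-\kappa}R$ satisfies
\begin{equation}\label{linest}
\tn g\le C\big(1+M+\mathcal S(S)\big).
\end{equation}
When $g^{in}=0$ and $Q=0$, the term $1+M$ is absent.

\emph{Step 1: products.} Leibniz's rule reads
\[
\ell_m\p^m\Gamma(f,g)=\sum_{n+j=m}\Gamma(\ell_n\p^nf,\ell_j\p^jg).
\]
Lemma \ref{coll}, used with $w$ and $w_0$, gives
\[
\|\Gamma(f,g)\|_{1/\nu}\le C\|w_0f\|_\infty\|g\|_\nu,\qquad
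\|\nu^{-1}\Gamma(f,g)\|_*\le C\|wf\|_\infty\|g\|_* ,
\]
and $f$ and $g$ may be exchanged. Moreover $\|g\|_\nu\le C\|g\|_2+\|\cP^\perp g\|_\nu$ and $\int_0^T\psi^{-2}\dd t\le2\eps^2$. Thus
\begin{equation}\label{time}
\sum_jp_j^8\int_0^T\ell_j^2\|\p^jg\|_\nu^2\dd t\le C(T+\eps^2)[g]_2^2,\qquad
\sum_jp_j^8\int_0^T\frac{\ell_j^2}{\psi^2}\|\p^jg\|_\nu^2\dd t\le C\eps^2[g]_2^2 .
\end{equation}
For $\Gamma(G,g)$ we use $p_m\le p_np_j$, Young's inequality $\ell^1*\ell^2\subset\ell^2$, \eqref{GR} and the first bound in \eqref{time}. The result is
\begin{equation}\label{prod1}
\mathcal S(\Gamma(G,g))\le C\eps^{3/2}(\sqrt T+\eps)\tn g .
\end{equation}
For $\Gamma(f,g)$ we use $p_m\le2\max\{p_n,p_j\}$, and place the factor with fewer derivatives in $\ell^1$. By \eqref{wts} and the Cauchy--Schwarz inequality,
\[
\sum_n\sup\ell_n\|\p^nf\|_*\le C\delta^{-1}[f]_\infty\le C\delta^{-1}\eps^{-3}\tn f .
\]
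Since $\|w_0f\|_\infty\le\psi^{-1}\|f\|_*$, the second bound in \eqref{time} applies, and
\begin{equation}\label{prod2}
\mathcal S(\Gamma(f,g))\le C\big(\eps^{3/2}\cdot\delta^{-1}\eps^{-3}\cdot\eps+\delta^{-1}\big)\tn f\,\tn g\le C\eps^{-5/6}\tn f\,\tn g .
\end{equation}

\emph{Step 2: existence.} Let $\Phi f$ be the solution of \eqref{lin} with $S=S[f]$ as in \eqref{S}. Since $\kappa\ge4$, the estimates \eqref{linest}, \eqref{prod1} and \eqref{prod2} give $\tn{\Phi0}\le C_1(1+M)$ and
\[
\tn{\Phi f_1-\Phi f_2}\le C_1\Big(\sqrt T+\eps+\eps^{1/6}\big(\tn{f_1}+\tn{f_2}\big)\Big)\tn{f_1-f_2}.
\]
Fix $T\le T_1$ with $C_1\sqrt T\le\frac14$. For $\eps<\eps_0(M)$, the map $\Phi$ is a contraction of the ball $\tn f\le2C_1(1+M)$. Its fixed point $g$ solves the remainder equation, and
\[
\|g(t)\|_{X_{\sigma(t)}}+\eps^3\|wg(t)\|_{Y_{\sigma(t)}}\le2C_1(1+M).
\]

\emph{Step 3: uniqueness and positivity.} Write $F=\mu+\sm f$. Our solution has $\|wf\|_\infty\le C\eps(1+M)$, which is less than any prescribed $c_*$ for small $\eps$.

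Suppose that $d\ge0$ vanishes initially, that $wd$ is bounded, that $\sm d$ satisfies \eqref{MBC} with $\le$ in place of $=$, and that
\begin{equation}\label{sub}
(\p_t+\eps^{-1}v\cdot\nabla_x+\eps^{-3}\nu)d\le\eps^{-3}\big(K_+d+Cc_*\nu w^{-1}\|wd\|_\infty\big)
\end{equation}
along characteristics. The formula in Lemma \ref{transport} then holds as an inequality. By \eqref{tr1} and \eqref{K1},
\[
\sup_{[0,t]}\|wd\|_\infty\le C(\eps^{-3}t+c_*)\sup_{[0,t]}\|wd\|_\infty .
\]
For $c_*$ small, $d$ vanishes on successive intervals of length $c\eps^3$, and hence on $[0,T]$.

If $f_1$ and $f_2$ come from two solutions with $\|wf_i\|_\infty\le c_*$, then $d=|f_1-f_2|$ satisfies these conditions by \eqref{Ginf}. This proves uniqueness.

For positivity, take $d=\max\{-F,0\}/\sm\le|f|$. The boundary inequality follows from convexity. On $\{F<0\}$ we have
\[
-\frac{B(F,F)}{\sm}\le2\Gamma^+(\sm+|f|,d)-d\int F_*\dd\pi,\qquad\int F_*\dd\pi\ge(1-Cc_*)\nu .
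\]
Thus \eqref{sub} holds by \eqref{Ginf}, and $F\ge0$. This proves the last sentence of the theorem.

\emph{Step 4: return to $\mu_\eps$.} We have $h_R=\theta_M^{3/4}wg$ and $g_R=\sqrt{\mu/\mu_\eps}\,g$. The factor $\mu/\mu_\eps$ is independent of $\bar x$, and $|\log(\mu_\eps/\mu)|\le C\eps|V|\jv^2$. Hence $|\p^mg_R|\simeq|\p^mg|$ for $|v|\le\eps^{-1/2}$. For $|v|>\eps^{-1/2}$,
\[
|\p^m(g_R-g)|\le C\eps|V|\jv^2e^{C\eps\jv^2}w^{-1}\|w\p^mg\|_\infty\le C\eps^3|V|e^{-q|v|^2/8}\|w\p^mg\|_\infty .
\]
Under (H4), the quantities $\|g_R\|_{X_\sigma}+\eps^3\|h_R\|_{Y_\sigma}$ and $\|g\|_{X_\sigma}+\eps^3\|wg\|_{Y_\sigma}$ are therefore equivalent, uniformly in $\eps$ and $\sigma$. Applying this at time $0$ and at time $t$ completes the proof. \qed

\begin{remark}[Nonzero shear flows for $D=\R^2$]\label{plane}
In this case the expansion contains terms independent of $\bar x$, so $R$ need not be square integrable. Suppose that each of $G$, $R$ and $g^{in}$ is a sum $f^\flat+f^\sharp$. Assume that the parts $f^\flat$ are independent of $\bar x$ and obey our bounds with $D=\T^2$, and that the parts $f^\sharp$ obey them with $D=\R^2$. Assume also that the bound on $wG^\sharp$ remains true with $L^2_{\bar x}L^\infty_{x_3,v}$ in place of $L^\infty$.

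Then Steps 1--3 apply to $g=g^\flat+g^\sharp$ with the norm $\tn{g^\flat}+\tn{g^\sharp}$. The linear problem acts on the two parts separately, and only two products are new. In $\Gamma(g^\flat,g^\sharp)$ all derivatives fall on $g^\sharp$, which is placed in $L^2$. In $\Gamma(G^\sharp,g^\flat)$ they fall on $G^\sharp$, and \eqref{G2} gives
\[
\|\Gamma(\p^mG^\sharp,g^\flat)\|_{1/\nu}\le C\|w\p^mG^\sharp\|_{L^2_{\bar x}L^\infty_{x_3,v}}\|g^\flat\|_\nu ,
\]
with the last norm taken for $D=\T^2$.
\end{remark}

\end{document}
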